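\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=15.2cm,height=22cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\cL{\mathcal{L}}

\title[Dichromatic counting of non-separable planar maps]{Dichromatic counting of non-separable planar maps\\ and Baxter's first-order transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_{ij}(x,y)$ be the sum of the Tutte polynomials of the rooted non-separable planar maps with $i+1$ vertices and $j+1$ faces. Its linear term counts plane bipolar orientations. For $x,y>1$ it is the partition function of a Potts model with $q=(x-1)(y-1)$ states, and R.~Baxter concluded from numerical data that this model has a first-order transition when $q$ exceeds about $72$. The threshold is proved to be exactly $4$.

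In addition, for every $q>4$ the asymptotic behaviour of $P_{ij}$ is found, with a polynomial factor $n^{-3}$ in the two pure phases and $n^{-4}$ where they coexist ($n=i+j$). On the line $x=y$ the free energy and the jump of the vertex density are given explicitly. The jump vanishes like $\exp(-2\pi^2/\sqrt{q-4})$ as $q$ decreases to~$4$.
\end{abstract}

\maketitle

\section{Introduction}

A planar map with at least one edge is \emph{non-separable} if it cannot be obtained by gluing two maps with fewer edges at a vertex. The \emph{Tutte polynomial}, or \emph{dichromatic polynomial}, of a planar map $M$ is
\[
T_M(x,y)=\sum_{S}X^{k(S)-1}\,Y^{k(S^*)-1},\qquad X=x-1,\quad Y=y-1 .
\]
Here $S$ runs over the spanning subgraphs of $M$, $S^*$ is the spanning subgraph of the dual map formed by the edges that do not cross $S$, and $k(\cdot)$ is the number of components. Let $P_{ij}$ be the sum of $T_M(x,y)$ over rooted non-separable maps with $i+1$ vertices and $j+1$ faces, hence $n=i+j$ edges. For small $x$ and $y$,
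\[
P_{i+1,j+1}\sim(x+y)\,\Theta_{ij},\qquad
\Theta_{ij}=2\,\frac{(i+j)!\,(i+j+1)!\,(i+j+2)!}{i!\,(i+1)!\,(i+2)!\;j!\,(j+1)!\,(j+2)!}.
\]
Baxter~\cite{Ba01} found this formula. The number $\Theta_{ij}$ counts plane bipolar orientations, and Fusy, Poulalhon and Schaeffer~\cite{FPS} explained the formula by a bijection.

In~\cite{Ba01} the formula is a limiting case of a larger problem. For $x,y>1$ the Tutte polynomial is the partition function of the ferromagnetic Potts model with $q=XY$ states. Baxter asked for explicit equations governing $P_{ij}$ for large maps, and whether the phase transition of the square lattice survives the summation over maps. He proposed that the polynomial factor is always $n^{-3}$ for $P_{ij}$, and $n^{-5/2}$ when only $n$ is fixed. His computations indicated a first-order transition on the line $x=y$ for $q>q_c$, with $q_c\simeq72$.

This article determines $q_c$ and solves the problem above it. Throughout, $x,y>1$, $\nu=\sqrt q$ and $\lambda=\sqrt{X/Y}$. For fixed $q$, the parameter $\lambda$ plays the role of the temperature. With a weight $w>0$ per vertex, put
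\[
R_n(w)=\sum_{i+j=n}P_{ij}\,w^i,\qquad f=\limsup_{n\to\infty}\frac1n\log R_n(w),\qquad \rho=e^{-f}.
\]
The \emph{free energy} $f$ is a finite convex function of $(\log\lambda,\log w)$. Baxter's sum by edges is the case $w=1$.

\begin{theorem}\label{thm:order}
Fix $q>0$ and consider $f$ as a function of $(\lambda,w)$.
\begin{enumerate}
\item[(i)] If $q\le4$, then $f$ is continuously differentiable.
\item[(ii)] If $q>4$, there is an analytic function $w_c(\lambda)$, with $w_c'<0$ and $w_c(1)=1$, such that $f$ is analytic off the curve $w=w_c(\lambda)$. On this curve neither $\partial f/\partial\lambda$ nor $\partial f/\partial w$ exists.
\end{enumerate}
\end{theorem}

Thus $q_c=4$. For $q>4$ let $\alpha_-<\alpha_+$ be the one-sided derivatives of $f$ with respect to $\log w$ at $w_c$, and let $K(\alpha)=\inf_w e^{f}w^{-\alpha}$.

\begin{theorem}\label{thm:count}
Let $q>4$.
\begin{enumerate}
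\item[(i)] For every $w>0$, including $w_c$, we have $R_n(w)\sim c\,\rho^{-n}n^{-5/2}$ with $c>0$.
\item[(ii)] If $i$ is drawn with probability proportional to $P_{i,n-i}\,w_c^i$, then $i/n$ converges in law to a distribution whose support is $\{\alpha_-,\alpha_+\}$.
\item[(iii)] Uniformly for $\alpha=i/n$ in compact subsets of $(0,1)\setminus\{\alpha_-,\alpha_+\}$, and with $c(\alpha)>0$,
\[
P_{ij}\sim c(\alpha)\,K(\alpha)^n\times
\begin{cases} n^{-4}&\text{if }\alpha_-<\alpha<\alpha_+,\\ n^{-3}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

So Baxter's exponents hold for $q>4$, except where the two phases coexist. There $\log K$ is affine: mixing the phases costs only a power of $n$.

\begin{theorem}\label{thm:selfdual}
Let $x=y>3$ and $w=1$, and write $\nu=2\cosh\eta$ with $\eta>0$. Let $\ell$ be the unique root in $(2\eta/3,\eta)$ of
\[
\sum_{k\ge1}\frac1{2\cosh((k-\frac12)\ell)-\nu}=0 .
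\]
With $\pi_k=1/(2\cosh k\ell+\nu)$, put
\[
A=\sum_{k\ge1}k\pi_k\tanh\frac{k\ell}2,\quad C=\sum_{k\ge1}k^2\pi_k,\quad
D=(\nu+2)\sum_{k\in\Z}\pi_k,\quad g=\sum_{k\in\Z}\frac{(-1)^k}{\cosh(k\ell/2)},
\]
and $S=(8(\nu+2)A-D^2)/(Dg)$. Then
\[
e^{f}=\frac{4qA^3}{(AD-C)^2},\qquad
\alpha_+-\alpha_-=\Big|\frac{2A(g+DS)}{AD-C}-3S\Big| ,
\]
and as $q\downarrow4$,
\[
\alpha_+-\alpha_-\sim\frac{24(\pi^2+4)}{e\pi(12-\pi^2)}\,\exp\Big(-\frac{2\pi^2}{\sqrt{q-4}}\Big).
\]
\end{theorem}

The jump is about $0.08$ at $q=72$, but only about $2\cdot10^{-8}$ at $q=5$. This suggests why the enumeration of small maps pointed to a large threshold.

\subsubsection*{Recent related work.}
Dichromatic sums go back to Tutte~\cite{Tu71}, and most later work allows cut vertices. Bernardi and Bousquet-M\'elou~\cite{BBM11,BBM17} proved that the generating function is differentially algebraic, and algebraic for special $q<4$; they left the phase transitions open for general $q$. Triangulations with $q=3$ are solved in~\cite{BMN}. Borot, Bouttier and Guitter~\cite{BBG} computed the critical points for $0<q<4$, and Berestycki and Da Silva~\cite{BDS} proved that the self-dual point is critical in that range. For $q>4$, self-dual maps with cut vertices degenerate into trees~\cite{Sh,OAI}, so they do not show what happens in a large non-separable map. On the square lattice the threshold $4$ was found by Baxter~\cite{Ba73} and proved in~\cite{DST,DGHMT}.

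The decomposition into clusters in Section~\ref{sec:reduce} is taken from~\cite{BBG}. Solving such equations on an annulus is a known technique~\cite{EK,BBG,GJSZ}, and the variation of endpoints in Section~\ref{sec:var} is standard for matrix models. Eynard and Kristjansen~\cite{EK} found that for loop weights above $2$ the solution stops at a tree-like singularity. The new step here is to show that the series of non-separable maps goes through the corresponding point, and to find what lies beyond it. The proofs are analytic, not bijective, and the cases $x\le1$ or $y\le1$ are not treated.

\subsubsection*{The main steps of the proof.}
Section~\ref{sec:reduce} expresses $P(a,b)=\sum P_{ij}a^ib^j$, for small $a$ and $b$, through two measures on disjoint intervals. Section~\ref{sec:encode} encodes these measures by Fourier coefficients, and shows that the linearized problem stays invertible as long as the measures are positive. Section~\ref{sec:inverse} follows the measures as $(a,b)$ grows. The series becomes singular when one of the densities degenerates at the end facing the other interval. For $q>4$ both can degenerate together, and this creates a corner in the domain of convergence. For $q\le4$ they cannot. Coefficients are extracted in Section~\ref{sec:coef}, and Section~\ref{sec:selfdual} treats the case $x=y$.

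\section{Reduction to a pair of measures}\label{sec:reduce}

\subsection{Solutions and states.}
A \emph{configuration} $e$ consists of real numbers $e_1<e_2<e_3<e_4$. We write $I_1=[e_1,e_2]$ and $I_2=[e_3,e_4]$, and call $e_3-e_2$ the \emph{gap}.

A \emph{pair} on $e$ consists of functions $F_1,F_2$ with the following properties. Each $F_k$ is holomorphic off $I_k$, real on the rest of the real line, and zero at infinity. It has continuous boundary values $F_k^\pm$ inside $I_k$, and at most inverse square root growth at the ends. Finally,
\begin{equation}\label{eq:RH}
F_1^++F_1^--YF_2=l_1\ \text{ on }I_1,\qquad F_2^++F_2^--XF_1=l_2\ \text{ on }I_2,
\end{equation}
for some affine functions $l_1,l_2$. Their slopes are denoted $c_1,c_2$. The \emph{masses} of the pair are $a=\lim zF_1$ and $b=\lim zF_2$ at infinity. Reflecting the real line exchanges the two indices, and $X$ with $Y$; this is what we mean by symmetry.

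A \emph{solution} is a bounded pair $G$. Let $\Pi_1(z)=|(z-e_1)(z-e_2)|^{1/2}$ and $\Pi_2(z)=|(z-e_3)(z-e_4)|^{1/2}$. By the inversion formula for the finite Hilbert transform~\cite[\S4.3]{Tr}, the solutions are the functions $G_k(z)=\int d\mu_k(z')/(z-z')$ with $d\mu_k=h_k\Pi_k\,dz/2\pi$ on $I_k$ and
\begin{equation}\label{eq:int}
h_1+YK_1h_2=c_1,\qquad h_2+XK_2h_1=c_2,\qquad
K_1h_2(z)=\int\frac{d\mu_2(z')}{|z'-z|\,\Pi_1(z')},
\end{equation}
where $K_2$ is defined symmetrically. Let $H_k$ be the value of $h=(h_1,h_2)$ at $e_k$.

A \emph{state} is a solution with $c_1=c_2=1$ and $h_1,h_2\ge0$. By~\eqref{eq:int}, neither $h_k$ is then zero, both are concave and at most $1$, and $h_1'<0<h_2'$. So $H_1,H_4>0$. The state is \emph{regular} if $H_2,H_3>0$, a \emph{fold} if exactly one of them vanishes, and a \emph{corner} if both do. When $c_1=c_2=1$ we put
\begin{equation}\label{eq:DU}
D=l_1-l_2,\qquad U=\frac1{ab}\iint\frac{d\mu_1(z)\,d\mu_2(z')}{z'-z},\qquad m=\int l_1\,d\mu_1=YabU .
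\end{equation}
The last equality follows by integrating~\eqref{eq:RH} against $\mu_1$.

Translations and dilations act on solutions by transporting $h$. They preserve $aU^2$, $bU^2$ and $DU$. Each state has a unique \emph{normalized} copy, with $l_1(z)=z$ and $U=1$.

\subsection{From maps to states.}

\begin{proposition}\label{prop:small}
For all small $a,b>0$ there is a regular normalized state with masses $a,b$ and $D=1+P(a,b)$.
\end{proposition}

\begin{proof}
Let $Z(a,b)$ be the analogue of $P$ for all rooted planar maps, including the map with no edge. The block of the root carries an arbitrary rooted map in each corner~\cite{Tu63}, and $T_M$ is multiplicative over blocks. Hence $Z=1+P(aZ^2,bZ^2)$. The substitution is invertible near $0$, so it suffices to find a regular state with masses $a,b$, $D=1$ and $U=Z$.

Draw $S$ and $S^*$ in the quadrangulation whose edges are the corners of $M$. They cut each face into two triangles. The triangles form rings, each lying between a component of $S$ and a component of $S^*$. Removing a ring leaves a primal side and a dual side. Give weights $a$, $b$, $X$, $Y$ to primal vertices, dual vertices, components of $S$ and components of $S^*$. Let $m_k$ count the rooted primal sides with boundary length $k$, with no weight on the root vertex and its component. Define $m_k^*$ dually.

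The ring through the root is a word in two kinds of triangles, so $Z=\sum\binom{k+l}{k}m_km_l^*$. Likewise the content of an inner face of degree $k$ of a primal component has weight $g_k=Yb\sum_l\binom{k+l-1}{l}m_l^*$. Deleting the root edge gives $m_0=1$ and
\begin{equation}\label{eq:tutte}
m_k=a\sum_{i+j=k-2}m_im_j+\sum_{j\ge1}g_j\,m_{k+j-2}\qquad(k\ge1).
\end{equation}
A side with boundary $k$ contributes to $Z$ a map with at least $k/2$ edges. So $m_k,m_k^*\le\delta^k$, where $\delta\to0$ with $a,b$.

Put $G_1=a\sum m_kz^{-k-1}$, $G_2=-b\sum m_l^*(1-z)^{-l-1}$ and $V=z+YG_2$. Equation~\eqref{eq:tutte} says that $G_1^2-VG_1$ has no negative powers in $\delta<|z|<1-\delta$. Hence $(V-2G_1)^2$ is holomorphic on $|z|\le\frac12$, where it is uniformly close to $z^2$. Therefore
\[
2G_1=V-h_1(z)\sqrt{(z-e_1)(z-e_2)},
\]
with $h_1$ close to $1$ and $e_1,e_2$ small, either real or conjugate. The mass $a>0$ equals $(e_2-e_1)^2/16$ times an average of $h_1$, so $e_1,e_2$ are real and distinct. The same holds for $G_2$ near $1$. We obtain a regular state with $l_1=z$ and $l_2=z-1$. Expanding $1/(z'-z)$ in powers of $z$ and $1-z'$ gives $U=Z$.
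\end{proof}

\section{Encoding a solution by a pair of sequences}\label{sec:encode}

\subsection{From a solution to two Fourier series.}
Map a cylinder $\{0<\Re\omega<\ell\}/2\pi\ii\Z$ conformally onto the complement of $I_1\cup I_2$ in the sphere, sending $0,\ii\pi,\ell+\ii\pi,\ell$ to $e_1,\dots,e_4$. The \emph{modulus} $\ell$ depends only on the cross-ratio of $e$. Infinity is the image of some $\sigma\in(0,\ell)$, and we put $\tau=\ell-\sigma$. Dilate $e$ so that $z(\omega)$ has residue $1$ at $\sigma$. Since $z$ is even about $0$ and about $\ell$, up to a common constant it equals
\begin{equation}\label{eq:z}
-2\sum_{k\ge1}\frac{\sinh k\tau}{\sinh k\ell}\cosh k\omega\ \ (\Re\omega<\sigma),\qquad
1+2\sum_{k\ge1}\frac{\sinh k\sigma}{\sinh k\ell}\cosh k(\ell-\omega)\ \ (\Re\omega>\sigma).
\end{equation}
As $G_1$ has no jump on $I_2$ and $G_2$ has none on $I_1$, we can write
\[
G_1=\text{const}-2\sum_{k\ge1}u_k\frac{\cosh k(\ell-\omega)}{\sinh k\ell},\qquad
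G_2=\text{const}+2\sum_{k\ge1}v_k\frac{\cosh k\omega}{\sinh k\ell},
\]
with constants fixed by vanishing at $\sigma$. Then~\eqref{eq:RH} is equivalent to
\begin{equation}\label{eq:fourier}
2u_k\cosh k\ell+Yv_k=c_1\sinh k\tau,\qquad Xu_k+2v_k\cosh k\ell=c_2\sinh k\sigma\qquad(k\ge1).
\end{equation}
The $k$th system has determinant $\Delta_k=4\cosh^2k\ell-q$.

The densities of $\mu_1$ at $z(\ii\phi)$ and of $\mu_2$ at $z(\ell+\ii\phi)$ are $\frac2\pi\sum u_k\sin k\phi$ and $\frac2\pi\sum v_k\sin k\phi$. So $H_2$ and $H_3$ are positive multiples of $\sum(-1)^{k-1}ku_k$ and $\sum(-1)^{k-1}kv_k$. Differentiating at $\sigma$ gives
\begin{equation}\label{eq:masses}
a=2\sum_{k\ge1}ku_k\frac{\sinh k\tau}{\sinh k\ell},\qquad b=2\sum_{k\ge1}kv_k\frac{\sinh k\sigma}{\sinh k\ell}.
\end{equation}
Suppose $c_1=c_2=1$. As $\omega\uparrow\sigma$, the relation $l_1=G_1(\omega)+G_1(-\omega)-YG_2(\omega)$ becomes $l_1=-4\sum u_k\sinh k\omega+o(1)=(\omega-\sigma)^{-1}+D_1+o(1)$. Expanding $G_1$ to second order at $\sigma$, we find
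\begin{equation}\label{eq:m}
D_1=\frac12+\sum_{k\ge1}(1-4u_k\sinh k\sigma),\qquad
m=aD_1-\sum_{k\ge1}k^2u_k\frac{\cosh k\tau}{\sinh k\ell},
\end{equation}
and $D=D_1+D_2$ with $D_2$ defined symmetrically.

\subsection{Two theta identities.}
Put
\[
\Psi_\ell(\nu)=\sum_{k\ge1}\frac1{2\cosh((k-\frac12)\ell)-\nu},\qquad
\zeta_\ell(\eta)=-2\sinh\eta\;\Psi_\ell(2\cosh\eta).
\]
The function $\zeta_\ell$ is the symmetric sum of $\frac12\coth\frac12(\eta+(k-\frac12)\ell)$ over $k\in\Z$. Hence it is odd and $2\pi\ii$-periodic, and $\zeta_\ell(\eta+\ell)=\zeta_\ell(\eta)+1$.

\begin{lemma}\label{lem:theta}
If $t_k(\eta)$ denotes either $(-1)^k/\cosh\frac12(\eta-k\ell)$ or $1/\sinh\frac12(\eta-k\ell)$, then
\[
\sum_{k\in\Z}k\,t_k=\zeta_\ell\sum_{k\in\Z}t_k .
\]
The zeros of $\sum t_k$ are simple, and are exactly the poles of $\zeta_\ell$.
\end{lemma}

\begin{proof}
The function $\sum t_k$ changes sign under $\eta\mapsto\eta+2\pi\ii$. It is even and $\ell$-antiperiodic in the first case, odd and $\ell$-periodic in the second. So it vanishes at $\ell/2$, and it has no other zero in a cell because its square is elliptic of order two.

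The difference of the two sides has the same periodicities. It has at most one simple pole per cell, at $\ii\pi$ in the first case and at $0$ in the second. It is even about that point, so it has no pole. Being bounded and antiperiodic, it is zero.
\end{proof}

The function $\Psi_\ell$ is positive before its first pole, and increases from $-\infty$ to $+\infty$ between the first two poles. Let $\nu_*(\ell)$ be its zero there. Since $\zeta_\ell(\ell)=1$,
\begin{equation}\label{eq:nustar}
2\cosh\ell<\nu_*(\ell)<2\cosh(3\ell/2).
\end{equation}
As $\Psi_\ell$ decreases with $\ell$, the function $\nu_*$ is an increasing bijection from $(0,\infty)$ to $(2,\infty)$.

\medskip
\noindent{\bf Definition.} A configuration is \emph{admissible} if $\nu\le\nu_*(\ell)$. This always holds for $q\le4$. For $q>4$ it means $\ell\ge\ell_0$, where $\nu_*(\ell_0)=\nu$.

\subsection{Positivity.}
Subtracting from~\eqref{eq:int} its values at $e_2$ and $e_3$ gives
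\begin{equation}\label{eq:coop}
h=(H_2,H_3)+\cL h,\qquad
(\cL h)_1(z)=Y\int\frac{(e_2-z)\,d\mu_2(z')}{(z'-z)(z'-e_2)\Pi_1(z')},
\end{equation}
with $(\cL h)_2$ defined symmetrically. The operator $\cL$ is compact, and its kernel is non-negative and irreducible. By Jentzsch's theorem~\cite[V.6.6]{Sc}, its spectral radius is a simple eigenvalue, and both $\cL$ and its adjoint have a corresponding eigenfunction that is positive inside the intervals.

\begin{lemma}\label{lem:perron}
The spectral radius of $\cL$ is $\nu/\nu_*(\ell)$. Every state has an admissible configuration, and it is a corner if and only if $\nu=\nu_*(\ell)$. On an admissible configuration, a non-zero solution with $c_1c_2=0$ has $H_2H_3<0$.
\end{lemma}

\begin{proof}
On the densities $\varrho=h\Pi/2\pi$, the first component of $\cL$ has kernel
\[
\frac Y{2\pi}\,\frac{(e_2-z)^{3/2}(z-e_1)^{1/2}}{(z'-z)(z'-e_2)^{3/2}(z'-e_1)^{1/2}} .
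\]
A M\"obius map $\gamma$ that increases on $[e_1,e_4]$ multiplies $z'-z$ by $\sqrt{\gamma'(z)\gamma'(z')}$. Therefore
\begin{equation}\label{eq:mobius}
\varrho^\gamma(\gamma z)=\varrho(z)\sqrt{\gamma'(z)}
\end{equation}
conjugates the operators of $e$ and $\gamma e$. Rescaling $h_1$ changes $\lambda$ and not the spectrum. So we may take $\sigma=\tau$ and $X=Y=\nu$. The spectral radius is proportional to $\nu$.

Consider the solution $u_k=v_k=\sinh(k\ell/2)/(2\cosh k\ell+\nu)$, which has $c_1=c_2=1$. If its $H_2$ vanishes, then $1$ is an eigenvalue of $\cL$. Conversely, if the spectral radius is $1$, the positive eigenfunction is symmetric, so it is a multiple of this solution. Hence the spectral radius equals $1$ at the least $\nu>0$ for which $H_2=0$. With $\nu=2\cosh\eta$ ($\eta$ real or imaginary) we have
\[
8u_k\sinh\tfrac\eta2=1/\cosh\tfrac12(k\ell-\eta)-1/\cosh\tfrac12(k\ell+\eta).
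\]
The first case of Lemma~\ref{lem:theta} turns $\sum(-1)^{k-1}ku_k$ into $\frac12\cosh\frac\eta2\;\Psi_\ell(\nu)\sum t_k$, whose least positive zero is $\nu_*(\ell)$.

Pairing~\eqref{eq:coop} with the adjoint eigenfunction gives the claim on states. Finally, take a non-zero solution with $H_2,H_3\ge0$ on an admissible configuration. If $\nu<\nu_*$, then $h\ge0$ by the Neumann series. If $\nu=\nu_*$, the same pairing gives $H_2=H_3=0$, so $h$ has constant sign. In both cases~\eqref{eq:int} gives $c_1c_2\ne0$.
\end{proof}

By~\eqref{eq:nustar}, for $q>4$ the admissible range contains moduli with $\Delta_1=0$ and with $\Delta_1<0$. Where $\Delta_1=0$, the slopes do not determine the solution. The next statement is what allows us to pass this point.

\begin{proposition}\label{prop:unique}
On an admissible configuration there is exactly one solution with given $c_1$ and $a$, and it depends analytically on $e$, $X$, $Y$. The solution $\hat G$ with $(c_1,a)=(0,1)$ has $\hat H_2>0>\hat H_3$.
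\end{proposition}

\begin{proof}
The map $(h,c_2)\mapsto(h_1+YK_1h_2,\;h_2+XK_2h_1-c_2,\;a)$ on continuous functions is Fredholm of index $0$. After rescaling the intervals it is analytic in the parameters. We show that it is injective. Suppose $c_1=a=0$. By~\eqref{eq:fourier}, $\Delta_ku_k=-Yc_2\sinh k\sigma$, and by~\eqref{eq:nustar}, $\Delta_k>0$ for $k\ge2$. If $c_2=0$, then $u_k=0$ for $k\ge2$, then $u_1=0$ by~\eqref{eq:masses}, and the solution is zero. If $c_2\ne0$, then $\Delta_1\ne0$ and
\[
\sum_{k\ge1}r_k\,\frac{k\sinh k\ell}{\Delta_k}=0,\qquad r_k=\frac1{(\coth k\sigma+\coth k\tau)\sinh k\ell}.
\]
This forces $\Delta_1<0$, so $\nu=2\cosh\eta$ with $\eta=\ell+\delta$ and $0<\delta<\ell/2$. Since $k\coth k\sigma\ge\coth\sigma$ and $\sinh k\ell\ge k\sinh\ell$, we have $r_k\le r_1$. Only the first term is negative, so $\sum k\sinh(k\ell)/\Delta_k\ge0$.

On the other hand, the second case of Lemma~\ref{lem:theta} gives
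\[
8\cosh\eta\sum_{k\ge1}\frac{k\sinh k\ell}{\Delta_k}=\sum_{k\in\Z}\frac k{\sinh(k\ell-\eta)}
=-\zeta_{2\ell}(2\eta)\sum_{k\in\Z}\frac1{\sinh(\delta+k\ell)} .
\]
The last sum is positive, as one sees by grouping $k$ with $-k-1$. Each term of $\zeta_{2\ell}(2\delta)$ is the corresponding negative term of $\zeta_\ell(\delta)$ multiplied by $\cosh\delta/(\cosh\delta+\cosh((k-\frac12)\ell))<1$. So
\[
\zeta_{2\ell}(2\eta)=1+\zeta_{2\ell}(2\delta)>1+\zeta_\ell(\delta)=\zeta_\ell(\eta)\ge0,
\]
where the last inequality is admissibility. Thus $\sum k\sinh(k\ell)/\Delta_k<0$, a contradiction.

By Lemma~\ref{lem:perron}, $\hat H_2\hat H_3<0$. When the gap is large, $\hat h_2$ is nearly constant, so $\hat h_1=-YK_1\hat h_2$ has constant sign and $\hat H_2>0$. The set of admissible configurations is connected, so this sign persists.
\end{proof}

\begin{proposition}\label{prop:corner}
For $q>4$ and each $\lambda$ there is exactly one normalized corner. Its masses are analytic in $\lambda$. Their ratio $w_c=a/b$ satisfies $w_c'<0$ and $w_c(1)=1$.
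\end{proposition}

\begin{proof}
Take $I_2=[\kappa,1]=-I_1$ with modulus $\ell_0$. Let $\varrho$ be the density on $I_2$ of the positive eigenfunction for $X=Y=\nu$. Up to affine maps, the configurations of modulus $\ell_0$ are the images of this one under $z\mapsto z/(1-\eps z)$, $|\eps|<1$. By~\eqref{eq:mobius} their eigenfunctions have
\[
b(\eps)=\int\frac{\varrho(z)\,dz}{(1-\eps z)^3},\qquad
c_1(\eps)=\nu\int\frac{(1+\eps\kappa)^{3/2}(1+\eps)^{1/2}\varrho(z)\,dz}{(1-\eps z)(z+\kappa)^{3/2}(z+1)^{1/2}},
\]
$a(\eps)=b(-\eps)$ and $c_2(\eps)=c_1(-\eps)$. By Lemma~\ref{lem:perron} the corners are exactly the functions $(h_1/c_1,h_2/c_2)$, with parameter $\lambda=c_1/c_2$ and mass ratio $a/(\lambda b)$. Both $b$ and $c_1$ have positive derivatives, and $c_1\to0$ as $\eps\to-1$. So $\eps\mapsto\lambda$ is an increasing analytic diffeomorphism onto $(0,\infty)$, and the mass ratio has negative derivative. Both equal $1$ at $\eps=0$.
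\end{proof}

\section{The inverse mapping}\label{sec:inverse}

We now recover the state from its masses. Let $\Sigma$ be the set of normalized solutions with $c_1=c_2=1$ that are close to a state. Such a solution is itself a state if and only if $H_2,H_3\ge0$, because $h_1'<0<h_2'$.

The set $\Sigma$ is an analytic surface. Indeed, it is described by $(\sigma,\tau,u_1,v_1)$ subject to the two equations~\eqref{eq:fourier} with $k=1$, and these have independent differentials. This is clear if $\Delta_1\ne0$. If $\Delta_1=0$, eliminating $u_1,v_1$ leaves $\sinh\sigma-\lambda\sinh\tau$, whose derivative in $\sigma$ at fixed $\ell$ is positive.

\subsection{Vary the endpoints.}\label{sec:var}
The derivative $\dot G$ of a family of solutions, at fixed $z$, is a pair. Let $s_k(F)$ be the coefficient of the inverse square root singularity of a pair $F$ at $e_k$, scaled so that $s_k(\dot G)=H_k\dot e_k$. In particular $s_k(-G')=H_k$.

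\begin{lemma}\label{lem:pair}
On an admissible configuration, for any $(a',b',m')$ there is exactly one pair $F$ with $l_1=0$, $l_2$ constant, masses $a',b'$, and $F_1=a'/z+m'/z^2+\cdots$. It is analytic in $e$, $X$, $Y$.
\end{lemma}

\begin{proof}
Subtract $a'/\sqrt{(z-e_1)(z-e_2)}$ from $F_1$ and $b'/\sqrt{(z-e_3)(z-e_4)}$ from $F_2$, and take primitives vanishing at infinity. These are bounded. The conditions become~\eqref{eq:int} with given analytic right-hand sides, a free constant $c_2$ and a given mass $a$. This system was inverted in Proposition~\ref{prop:unique}.
\end{proof}

Let $G^a$ and $G^b$ be the pairs given by $(1,0,Yb)$ and $(0,1,Ya)$, and let $-D_a$, $-D_b$ be their constants $l_2$. They are analytic on $\Sigma$. Since $m=Yab$ on $\Sigma$, we have $dG=G^ada+G^bdb$, and therefore
\begin{equation}\label{eq:forms}
H_k\,de_k=s_k(G^a)\,da+s_k(G^b)\,db,\qquad dD=D_a\,da+D_b\,db .
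\end{equation}
Lemma~\ref{lem:pair} also gives $2(aG^a+bG^b)=G-zG'-Yab\,\hat G'$. Write $(a,b)=(wt,t)$. Then
\begin{equation}\label{eq:ray}
2(aD_a+bD_b)=D+Yab\,\hat c_2,\qquad
2H_k\,de_k=(e_kH_k+Yab\,\hat H_k)\,\frac{dt}t\quad\text{when }dw=0 .
\end{equation}

For two pairs $E,F$ put
\[
[E,F]=2XE_1F_1-q(E_1F_2+E_2F_1)+2YE_2F_2-X(E_1l_1^F+F_1l_1^E)-Y(E_2l_2^F+F_2l_2^E).
\]
By~\eqref{eq:RH} this function has no jump across $I_1$ or $I_2$. So it is rational. Its poles are simple, and they are the endpoints where both $E$ and $F$ are unbounded.

\begin{lemma}\label{lem:kernel}
At a state with $H_k=0$, there is a tangent vector $\partial_k$ to $\Sigma$ that moves $e_k$ at unit speed, fixes the other endpoints, and satisfies $\partial_kG=0$. Moreover
\[
\hat H_k\,\partial_kH_k<0,\qquad \partial_k(aD_a+bD_b)\ne0 .
\]
At any state, the kernel of $d(a,b)$ is spanned by these vectors.
\end{lemma}

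\begin{proof}
Move $e_k$ while keeping $c_1=1$ and $a$ fixed. Then $\dot G$ is bounded and has $c_1=a=0$, so $\dot G=0$. The equations of $\Sigma$ are thus preserved to first order, which defines $\partial_k$. For $k=2$, since $h_1\Pi_1$ is stationary, $\dot h_1(z)=-h_1(z)/(2(e_2-z))$. Hence $\partial_2H_2=\frac32h_1'(e_2)<0$, and likewise $\partial_3H_3>0$. Proposition~\ref{prop:unique} gives the first inequality.

For the second, by~\eqref{eq:ray} we need $\partial_k\hat c_2\ne0$. By symmetry there is a solution $\check G$ with $(c_2,b)=(0,1)$. By Lemma~\ref{lem:perron}, $\hat H_k$ and $\check H_k$ are non-zero, so $[\partial_k\hat G,\check G']$ has exactly one pole. At infinity it equals $Y\partial_k\hat c_2/z+O(z^{-2})$. Hence $\partial_k\hat c_2\ne0$.

Finally, $da=db=0$ implies $H_k\,de_k=0$ for all $k$, and $(e,a)$ determines the solution.
\end{proof}

So $(a,b)$ are local coordinates at a regular state. The two other cases are as follows.

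\subsubsection*{Near a fold.}
Let $H_k=0$. Along the smooth curve $\{H_k=0\}$, $d(a,b)$ is non-zero, and by~\eqref{eq:ray} it is not radial. So $(w,H_k)$ are local coordinates. For fixed $w$, equation~\eqref{eq:ray} and Lemma~\ref{lem:kernel} show that $t$ has a non-degenerate maximum $t_+(w)$ at $H_k=0$. They also show that $t\,dD/dt=aD_a+bD_b$ has non-zero derivative in $H_k$. Hence, on nearby states,
\begin{equation}\label{eq:fold}
D=\phi_0(t,w)+\phi_1(t,w)\,(1-t/t_+(w))^{3/2},\qquad \phi_1\ne0,
\end{equation}
with $\phi_0,\phi_1,t_+$ analytic, also in $\lambda$.

\subsubsection*{Near a corner.}
Let $a_c,b_c$ be its masses. We have $\partial_2H_3=\partial_3H_2=0$, so $(H_2,H_3)$ are local coordinates, and $d(a,b)=0$ at the corner. For $k=2,3$ define, at the corner,
\[
\alpha_k=\frac{a\,s_k(G^a)}{a\,s_k(G^a)+b\,s_k(G^b)},\qquad\text{and put}\quad
\theta_k=-\alpha_k\log\frac a{a_c}-(1-\alpha_k)\log\frac b{b_c}.
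\]
The denominator is $Yab\hat H_k/2$. By~\eqref{eq:forms},
$d\theta_k=-2H_k\,dH_k/(Yab\,\hat H_k\partial_kH_k)$ up to terms of second order. So, with $\eps_k$ a positive constant times $H_k$,
\begin{equation}\label{eq:corner}
\theta_2=\eps_2^2+O(|\eps|^3),\qquad \theta_3=\eps_3^2+O(|\eps|^3).
\end{equation}
In particular $\theta_2$ and $\theta_3$ are different functions, that is,
\begin{equation}\label{eq:jump}
\alpha_2\ne\alpha_3 .
\end{equation}
The curve $w=w_c$ is $\{\theta_2=\theta_3\}$. Exactly one of its four half-branches consists of states, and $t$ increases along it towards the corner.

\subsection{Follow a ray.}

\begin{lemma}\label{lem:bounds}
Every state satisfies $16a\le|I_1|^2\le\max(8Yb,43a)$, and symmetrically for $I_2$. For small $a,b$ there is only one normalized state with these masses.
\end{lemma}

\begin{proof}
The lower bound follows from $h_1\le1$. By~\eqref{eq:int} and H\"older's inequality,
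\[
1-H_1\le(1-H_2)^{1/3}\Big(Y\int\frac{d\mu_2(z')}{(z'-e_1)^2}\Big)^{2/3}\le\Big(\frac{Yb}{|I_1|^2}\Big)^{2/3}.
\]
If $|I_1|^2\ge8Yb$, then $H_1\ge\frac34$, and the concavity of $h_1$ gives $a\ge\frac38|I_1|^2/16$.

If $a,b$ are small and $U=1$, the lengths are therefore small and the distance $r$ between the midpoints is close to $1$. There~\eqref{eq:int} is solved by iteration, and $(a,b,U)$ is an analytic function of $(|I_1|^2,|I_2|^2,r)$. Its differential at $(0,0,1)$ is triangular and invertible.
\end{proof}

A normalized state has gap at most $1$, and $\mu_1$ has barycentre $Yb$. So a sequence of normalized states whose masses converge to positive limits has a subsequence along which the states converge or the gap tends to $0$. In the second case $\ell\to0$, which requires $q\le4$.

\begin{proposition}\label{prop:ray}
Fix $w$. The regular normalized states with $a/b=w$ form a single arc, parametrized by $t\in(0,t_+)$, and $D=1+P(wt,t)$ on this arc. Either there is exactly one non-regular normalized state with $a/b=w$, and it has $b=\rho$; or there is none, $q\le4$, and $\ell\to0$ along a sequence of regular states.
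\end{proposition}

\begin{proof}
Each component of this set of regular states is parametrized by an interval $(t_-,t_+)$. By~\eqref{eq:ray} and Proposition~\ref{prop:unique}, $(e_3-e_2)/\sqrt t$ decreases with $t$. So if $t_->0$, the component accumulates at a state as $t\downarrow t_-$. This state is not regular. But the regular states with ratio $w$ near a fold or a corner have smaller $t$, a contradiction. Hence $t_-=0$.

By Lemma~\ref{lem:bounds} and Proposition~\ref{prop:small} there is exactly one component, and on it $D$ continues $1+P(wt,t)$ analytically. Pringsheim's theorem gives $t_+\le\rho<\infty$. Each non-regular state is the upper end of a component, so there is at most one. If there is none, the gap must close. At a fold, \eqref{eq:fold} gives $t_+=\rho$. A corner is a limit of folds, so the same holds there by continuity of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(ii)]
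Off the curve of Proposition~\ref{prop:corner}, the non-regular state is a fold. Folds persist for nearby parameters, so $f=-\log t_+$ is analytic.

At a corner, the half-curve $\{\eps_2=0<\eps_3\}$ consists of folds. On it $\theta_2=O(\theta_3^{3/2})$, and $\theta_3-\theta_2=(\alpha_2-\alpha_3)\log(w/w_c)$. So it covers one side of $w_c$, where $f$ has one-sided derivative $\alpha_2$ in $\log w$. The other half-curve covers the other side and gives $\alpha_3$. Thus $\{\alpha_-,\alpha_+\}=\{\alpha_2,\alpha_3\}$, and $\partial f/\partial w$ does not exist, by~\eqref{eq:jump}.

The restriction of $f$ to the curve is analytic. So all subgradients $(g_1,g_2)$ of the convex function $f$ at a point of the curve give the same value to $g_1+g_2\,d\log w_c/d\log\lambda$. Since $g_2$ is not unique and $w_c'\ne0$, $g_1$ is not unique either.
\end{proof}

\subsection{Let the gap close.}

\begin{proof}[Proof of Theorem~\ref{thm:order}(i)]
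A differentiable convex function is $C^1$, and $f$ is analytic where there is a fold. It remains to prove differentiability at a point $(\lambda_0,w_0)$ with no fold.

We study states with $\ell\to0$ whose masses, once normalized, stay in a compact subset of $(0,\infty)^2$. The ratio $s=\sigma/\ell$ is the harmonic measure of $I_2$ seen from infinity. By Lemma~\ref{lem:bounds} it stays away from $0$ and $1$. All estimates below are locally uniform in $(\lambda,s)$.

Write $\bar s=1-s$ and $\nu=2\cos\beta$ with $0\le\beta<\pi/2$. By~\eqref{eq:fourier}, $u_k=u(k\ell)$ and $v_k=v(k\ell)$, where
\[
u(\xi)=\frac{2\cosh\xi\sinh\bar s\xi-Y\sinh s\xi}{4\cosh^2\xi-q},\qquad
(v\pm\lambda u)(\xi)=\frac{\sinh s\xi\pm\lambda\sinh\bar s\xi}{2\cosh\xi\pm\nu}.
\]
Define $s_c(\lambda)$ by $\sin s\beta=\lambda\sin\bar s\beta$, or by $s=\lambda\bar s$ if $\beta=0$. In the strip $|\Im\xi|\le3\pi/2$, the only poles of $v-\lambda u$ are $\pm\ii\beta$, and their residues have a simple zero at $s=s_c$. The poles of $v+\lambda u$ closest to the real line are $\pm\ii(\pi-\beta)$, and the numerator does not vanish there.

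Put $\kappa_\pm=\ell^2\sum_{k\ge1}(-1)^{k-1}k(v_k\pm\lambda u_k)$. A state has $|\kappa_-|\le\kappa_+$, with equality at a fold. Poisson summation and the residue theorem give
\[
|\kappa_+|\asymp e^{-\pi(\pi-\beta)/\ell},\qquad
\kappa_-=c\,(s-s_c)\,e^{-\pi\beta/\ell}+O(e^{-3\pi^2/2\ell}),\qquad |c|\asymp1 .
\]
For $\beta=0$ the first estimate has an extra factor $1/\ell$, from a double pole, and $e^{-\pi\beta/\ell}$ is replaced by $\ell$, from the missing term $k=0$. It follows that $s-s_c\to0$ for all these states, and that at folds
\begin{equation}\label{eq:far}
e^{-\pi(\pi-\beta)/\ell}=O(|s-s_c|).
\end{equation}

After multiplication by a power of $\ell$, each of the four sums in~\eqref{eq:masses} and~\eqref{eq:m} is a Riemann sum $J_\ell(s)$ of a smooth, even, exponentially decreasing function of $\xi$. As $\ell\to0$, $J_\ell$ converges to an integral $J_0$, together with its derivative in $s$. At $s=s_c$ it is a trapezoidal sum, and the summand is holomorphic for $|\Im\xi|<\pi-\beta$. So $J_\ell(s_c)-J_0(s_c)=O(e^{-3\pi(\pi-\beta)/2\ell})$. With~\eqref{eq:far}, we get $J_\ell(s)=J_0(s)+o(|s-s_c|)$ at folds. The powers of $\ell$ cancel in $a/b$ and in $bU^2=m^2/(Y^2a^2b)$. Hence at folds
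\begin{equation}\label{eq:expand}
w=W(\lambda,s)+o(|s-s_c|),\qquad \rho=T(\lambda,s)+o(|s-s_c|),
\end{equation}
where $W$ and $T$ are formed from the integrals.

These functions are smooth near $s_c$, and $\partial_sW<0$ there. Indeed, at $s=s_c$ we have $Y=\nu/\lambda\le2\bar s/s$, whereas $2\cosh\xi\sinh\bar s\xi/\sinh s\xi>2\bar s/s$. So $u(\xi)>0$ for $\xi>0$. Both $u$ and $\sinh\bar s\xi$ decrease with $s$, so the integral for $a$ is positive with negative derivative. By symmetry, that for $b$ is positive with positive derivative.

The gap can only close on the curve $w=W(\lambda,s_c(\lambda))$. Let $(\lambda,w)\to(\lambda_0,w_0)$ off this curve. The corresponding folds have $\ell\to0$, since a limit of folds would be a fold. Eliminating $s$ from~\eqref{eq:expand} shows that $\rho$ equals a smooth function of $(\lambda,w)$ up to $o(|\lambda-\lambda_0|+|w-w_0|)$. By continuity this also holds on the curve, so $\rho$ is differentiable at $(\lambda_0,w_0)$.
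\end{proof}

\section{Extraction of coefficients}\label{sec:coef}

This section proves Theorem~\ref{thm:count}. We use the transfer theorems of singularity analysis~\cite[Chapter~VI]{FS}.

\begin{lemma}\label{lem:aper}
If $P$ converges at $(a_0,b_0)$, with $a_0,b_0>0$, there is $c>0$ such that $P$ continues analytically to the region $|a|/a_0,\,|b|/b_0<1+c\psi^2$, where $\psi=\max(|\arg a|,|\arg b|)$.
\end{lemma}

\begin{proof}
It suffices to treat $\sum P_{ij}a^ib^j/2n$, which counts unrooted maps with weight $1/|\mathrm{Aut}|$. Maps with at most two vertices contribute a series that converges for $|b|<1/y$, and they force $b_0<1/y$. Any other non-separable map comes from a unique one with no face of degree two, by replacing edges with bundles of parallel edges. A bundle that replaces an edge outside $S$ has weight $1/(1-b)$. One that replaces an edge of $S$ has weight $1/((1-b)(1-yb))$.

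If $|\arg b|=\psi$ and $c$ is small, both weights are smaller in modulus than at $b_0$ by a factor at least $1+2c\psi^2$. There is one bundle per edge, so the series converges normally. The case $|\arg a|=\psi$ is dual.
\end{proof}

\subsection{The pure phases.}
Let $w\ne w_c$. By~\eqref{eq:fold}, $P$ converges at $(w\rho,\rho)$. Lemma~\ref{lem:aper} and transfer give
\[
R_n(we^{\ii\phi})=c(\phi)\,\rho(we^{\ii\phi})^{-n}n^{-5/2}(1+O(1/n))
\]
uniformly for small real $\phi$, where $\rho$ is continued analytically. For the other values of $\phi$, the left side is exponentially smaller than $\rho(w)^{-n}$. This proves (i) for $w\ne w_c$.

The singular point lies outside the region of Lemma~\ref{lem:aper}, so $|\rho(we^{\ii\phi})|\ge\rho(w)(1+c\phi^2/4)$. Hence $f$ has positive second derivative in $\log w$. Its first derivative tends to $0$ and $1$ at the two ends, because bundles give $f\ge0$ and cycles give $f\ge\log w$. So each $\alpha\in(0,1)$ outside $[\alpha_-,\alpha_+]$ equals $df/d\log w$ for exactly one $w\ne w_c$. Laplace's method in Cauchy's integral over $\phi$ contributes a further factor $n^{-1/2}$, which proves the second case of (iii).

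\subsection{The transition point.}
Write $dP=-p_2\,d\theta_2-p_3\,d\theta_3$. By~\eqref{eq:forms}, $p_2$ and $p_3$ are analytic in $\eps$. The lowest order of $dp_2\wedge d\theta_2+dp_3\wedge d\theta_3=0$ gives $\partial_3p_2=\partial_2p_3=0$ at the corner. Since $p_2+p_3=aD_a+bD_b$, Lemma~\ref{lem:kernel} gives $p_k=p_k(0)-\gamma_k\eps_k+O(|\eps|^2)$ with $\gamma_k\ne0$. Thus
\begin{equation}\label{eq:Pcorner}
P=(\text{affine function of }\theta)+\tfrac23(\gamma_2\eps_2^3+\gamma_3\eps_3^3)+O(|\eps|^4).
\end{equation}
Define $n_2,n_3$ by $n_2+n_3=n$ and $\alpha_2n_2+\alpha_3n_3=i$, so that $a^ib^j=a_c^ib_c^j\,e^{-n_2\theta_2-n_3\theta_3}$.

On the ray $w=w_c$, both $\theta_k$ equal $\vartheta=\log(\rho/t)$. For small $\vartheta$ with $|\arg\vartheta|<3\pi/4$ and $|\theta_k-\vartheta|<|\vartheta|/10$, equation~\eqref{eq:corner} has the analytic solution $\eps_k=\sqrt{\theta_k}+O(|\vartheta|)$. By Cauchy's estimates, on the ray,
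\[
\frac{\partial^2P}{\partial\theta_k^2}=\frac{\gamma_k}{2\sqrt\vartheta}+O(1),\qquad
\frac{\partial^4P}{\partial\theta_2^2\partial\theta_3^2}=O(|\vartheta|^{-2}).
\]
The first series has non-negative coefficients, so $\gamma_k>0$. Transfer now gives
\[
R_n(w_c)\sim\frac{\gamma_2+\gamma_3}{2\sqrt\pi}\,\rho^{-n}n^{-5/2},\qquad
\mathbb E\Big[\frac{n_k^2}{n^2}\Big]\to\frac{\gamma_k}{\gamma_2+\gamma_3},\qquad
\mathbb E\Big[\frac{n_2^2n_3^2}{n^4}\Big]\to0 .
\]
This completes (i). The last limit shows that $n_2/n$ concentrates on $\{0,1\}$, and the middle one gives the two positive weights. This is (ii).

\subsection{Coexistence.}
Let $\alpha$ stay in a compact subset of $(\alpha_-,\alpha_+)$, so that $n_2$ and $n_3$ are positive and of order $n$. Put $\Phi=(n_2\theta_2+n_3\theta_3)/n$. By~\eqref{eq:corner}, $\Phi$ has a non-degenerate critical point at $\eps=0$.

\smallskip\noindent\emph{The contour.}
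The series $aP_a$ and $bP_b$ converge at $(a_c,b_c)$, so $p_2,p_3$ are continuous on the closed bidisc. They are also local coordinates on the complexified surface $\Sigma$. Hence $\eps$, as a function of $(p_2,p_3)$, continues with $P$ to the points near $(a_c,b_c)$ that lie in the bidisc or close enough to the torus $|a|=a_c$, $|b|=b_c$. There $\eps_k=\sqrt{\theta_k}+o(|\theta|^{1/2})$ with the principal root. To check the sign when $|\theta_k|$ is comparable to $|\theta|$, add $|\theta|$ to both $\theta_2$ and $\theta_3$, then shrink their imaginary parts to zero.

In Cauchy's formula for $P_{ij}a_c^ib_c^j$, push the torus slightly inwards very near $(a_c,b_c)$, and slightly outwards elsewhere, as Lemma~\ref{lem:aper} allows. Outside a small fixed disc around $(a_c,b_c)$, the integral is exponentially small. The disc lifts to a chain $\Gamma$ in the space of $\eps$, and contributes a constant times
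\[
\int_\Gamma P\,e^{n\Phi}\,d\theta_2\wedge d\theta_3 .
\]
The integrand is holomorphic in $\eps$. On $\partial\Gamma$ we have $\Re\Phi<0$, and $\Im\eps$ winds once around $0$. Take Morse coordinates in which $\Phi$ is a sum of two squares. Contracting their real parts to zero decreases $\Re\Phi$. So, up to exponentially small terms, $\Gamma$ may be replaced by the disc of steepest descent. Laplace's method then gives an expansion in integer powers of $1/n$, uniformly in $\alpha$.

\smallskip\noindent\emph{The first term.}
Shift the contour to $\Re\eps_k=n^{-1/2}$ and keep the part where $|\eps|\le n^{-1/2}\log n$. There we can use $\sqrt{\theta_2},\sqrt{\theta_3}$ as coordinates. If $Q_k$ is the cubic part of $\theta_k$, then $\eps_k^3=\theta_k^{3/2}-\frac32\sqrt{\theta_k}\,Q_k(\sqrt{\theta_2},\sqrt{\theta_3})+o(n^{-2})$. So by~\eqref{eq:Pcorner}, $P$ is a polynomial of degree $4$ in these coordinates, up to $o(n^{-2})$. By Hankel's formula, only monomials that are odd in both coordinates contribute. The only ones present are $\theta_2^{1/2}\theta_3^{3/2}$ and $\theta_2^{3/2}\theta_3^{1/2}$. Hence, for some constants $k_2,k_3$,
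\begin{equation}\label{eq:mixed}
P_{ij}\,a_c^ib_c^j=\frac{k_2n_2+k_3n_3}{(n_2n_3)^{5/2}}+O(n^{-5}).
\end{equation}
Since $P_{ij}\ge0$, we have $k_2,k_3\ge0$. Also $a_c^{-i}b_c^{-j}=K(\alpha)^n$. It remains to exclude $k_2=k_3=0$.

\smallskip\noindent\emph{A lower bound.}
Take rooted non-separable maps $M_1$ and $M_2$ with $N$ and $2N$ edges. Join the ends of their root edges by two new edges, forming a quadrangle. The result is non-separable, has $n=3N+2$ edges, and has Tutte polynomial at least $T_{M_1}T_{M_2}$.

The result has at most three two-edge cuts whose sides are non-separable with $N$ and $2N$ edges. Indeed, a second such cut lies entirely in $M_1$ or in $M_2$. By size it lies in $M_2$, and its small side is disjoint from $M_1$. So, after re-rooting in $2n$ ways, each rooted map is obtained a bounded number of times.

By (i) and (ii), the maps $M_1$ with vertex density $\alpha_2+o(1)$ have total weight of order $n^{-5/2}$ at $(a_c,b_c)$. So do the maps $M_2$ with density $\alpha_3+o(1)$. Therefore $P_{ij}a_c^ib_c^j$, summed over $o(n)$ values of $i$ near $(\alpha_2+2\alpha_3)n/3$, is at least of order $n^{-4}$. By~\eqref{eq:mixed} this is impossible if $k_2=k_3=0$. Theorem~\ref{thm:count} is proved.

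\section{Specialization to the self-dual line}\label{sec:selfdual}

We prove Theorem~\ref{thm:selfdual}. Here $X=Y=\nu$, and the corner has $\ell=\ell_0$, $\sigma=\tau$ and $u_k=v_k=\pi_k\sinh(k\ell/2)$. By~\eqref{eq:z}, \eqref{eq:masses} and~\eqref{eq:m}, its gap is $g$, its masses equal $A$, its constant $D$ is the one in the theorem, and $m=(AD-C)/2$. So $\rho=AU^2=m^2/(qA^3)$, as claimed.

\subsection{The jump.}
By duality $\alpha_2+\alpha_3=1$. To find $\alpha_2$ we construct a pair that is bounded at $e_2$. Centre the configuration, so that $e_3=g/2$, $l_1=z+D/2$ and $l_2=z-D/2$. Subtract $z/(2-\nu)\pm D/(2(2+\nu))$ from $G_1$ and $G_2$ respectively. The result $\tilde G$ satisfies~\eqref{eq:RH} with zero right-hand sides. Choose $(r_0,r_1)\ne0$ with $r_0\tilde G_1'(e_3)=r_1\tilde G_1(e_3)$, and put
\[
F=\frac{r_0\tilde G'-r_1\tilde G}{z-e_3}+r_1\tilde G' .
\]
Since $H_3=0$, we have $2\tilde G_2-\nu\tilde G_1=O(|z-e_3|^{3/2})$. So $F$ is a pair with zero right-hand sides, and it is bounded at $e_2$ because $H_2=0$.

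Let $a',b'$ be its masses, and $m_k'$ the coefficient of $1/z$ in $l_kF_k$. Expansion at infinity gives
\[
a'-b'=\frac{r_1D}{\nu+2},\qquad m_1'=\frac{g+D}2\,a'-2r_1A,\qquad m_2'=\frac{g-D}2\,b'-2r_1A .
\]
The function $[G,F]$ has no pole, so $m_1'+m_2'=0$. This rules out $r_1=0$, for then $a'=b'\ne0$. Scale $F$ so that $a'-b'=1$. Then $a'+b'=S$ and $4m_1'=g+DS$.

The dilation $G-l_1G'$ is also bounded at $e_2$. Adding a multiple of it to $F$, we can make $U=m/(\nu ab)$ stationary without changing the variations of $aU^2$ and $bU^2$. After normalization, Lemma~\ref{lem:pair} identifies the result with a combination of $G^a$ and $G^b$ on which $s_2$ vanishes. So the variation $(a',b',m_1')$ of $(a,b,m)$ leaves $\alpha_2\log(aU^2)+(1-\alpha_2)\log(bU^2)$ stationary. This reads
\[
\frac{2m_1'}m-\frac{3S}{2A}+\frac{\alpha_2-\frac12}A=0,\qquad\text{that is,}\qquad
1-2\alpha_2=\frac{2A(g+DS)}{AD-C}-3S .
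\]

\subsection{The limit $q\downarrow4$.}
Put $Q=e^{-\pi^2/\ell}$ and $\pi\eta/\ell=\pi+\psi$, with $0<\psi<\pi/2$. Apply Poisson summation to $\sum(-1)^kku_k=0$. The poles $\ii\pi\pm\eta$ give
\begin{equation}\label{eq:psi}
\pi\sin\psi-\eta\cos\psi=O(Q).
\end{equation}
So $\psi\sim\eta/\pi$, and $\pi^2/\ell=\pi^2/\eta+1+o(1)=2\pi^2/\sqrt{q-4}+1+o(1)$. In the same way $\ell g\sim8\pi Q$, $\ell^3C\to\pi^2/6$, and
\begin{align*}
\ell D&=(\nu+2)\,\frac{\eta+4\pi Q^2\sin2\psi}{\sinh\eta}+O(Q^3),\\
\ell^2A&=\frac{\eta^2-16\pi Q^2\sin\psi\,(\pi\sin\psi-\eta\cos\psi)}{4(\cosh\eta-1)}+O(Q^3).
\end{align*}
Thus $\ell D\to4$ and $\ell^2A\to\frac12$. In $8(\nu+2)A-D^2$ the terms without $Q$ cancel exactly, and by~\eqref{eq:psi} what remains is equivalent to $-256\,Q^2/\ell^2$. Hence $S\sim-8Q/\pi$ and
\[
\alpha_+-\alpha_-\sim\Big(\frac{8\pi-32/\pi}{2-\pi^2/6}+\frac{24}\pi\Big)Q=\frac{24(\pi^2+4)}{\pi(12-\pi^2)}\,Q ,
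\]
which completes the proof.

\end{document}
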